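\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[margin=23mm,paper=a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\leb}{\mathcal{L}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Volume growth and Lipschitz bijections onto the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $d\geq 2$ we prove that every infinite, uniformly discrete metric space whose balls of radius $r$ contain $O(r^d/(\log r)^{8d})$ points admits a Lipschitz bijection onto $\Z^d$. This is optimal up to the power of the logarithm: we construct a subset of $\Z^d$ of growth $O(r^d/(\log r)^{\beta})$, with $\beta>0$, all of whose injective Lipschitz images in $\Z^d$ have density zero. Both results have finite forms. We give consequences for Delone sets, graphs of polynomial growth, nilpotent groups and a question of Feige.
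\end{abstract}

\section{Introduction}
Delone sets, the uniformly discrete and relatively dense subsets of $\R^d$, serve as models of solid matter, and at large scales each of them resembles $\Z^d$. Furstenberg and Gromov asked whether this resemblance is always witnessed by a bi-Lipschitz bijection. For $d\geq2$ it is not, as Burago and Kleiner \cite{BK1} and McMullen \cite{McM} showed by encoding in a Delone set a density which is not the Jacobian of a bi-Lipschitz map.

Attention has since turned to bijections which are Lipschitz in one direction only. These may fold, and they need not respect dimension: a spiral is a Lipschitz bijection from $\N$ onto $\Z^2$. Feige asked whether all $n^2$-point subsets of $\Z^2$ can be mapped bijectively onto $\{1,\dots,n\}^2$ with a bounded Lipschitz constant. Dymond, Kalu\v{z}a and Kopeck\'a \cite{DKK} gave a negative answer in every dimension $d\geq 2$, and Dymond \cite{Dym} obtained a polylogarithmic constant for random sets. Viera asked whether each Delone set in $\R^d$ has a Lipschitz bijection onto $\Z^d$. Working towards this, Bhat and Dymond \cite{BD} constructed a Delone set for which no such bijection has a pointwise Lipschitz inverse. Their paper is the starting point of the present one, which concerns the general problem behind these questions.

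\begin{question}\label{q}
Which discrete metric spaces admit a Lipschitz bijection onto $\Z^d$ or, with a controlled constant, onto the cube $[n]^d=\{1,\dots,n\}^d$?
\end{question}

There is one evident obstruction. If a space has an $L$-Lipschitz injection into $\Z^d$, then its balls of radius $r$ contain at most $(2Lr+1)^d$ points. Our main result is that, up to a logarithmic factor in this bound, there is no other obstruction.

\begin{define}
Let $d\in\N$ and $K\geq1$. A metric space $X$ is \emph{$(d,K)$-subcritical} if distinct points of $X$ are at distance at least $1$ and
\[
|B(x,r)|\leq \frac{Kr^d}{(\log r)^{8d}}\qquad\text{for all $x\in X$ and $r\geq2$.}
\]
\end{define}

\begin{thm}\label{thm:main}
Let $d\geq2$ and $K\geq1$. There exists $L=L(d,K)$ such that the following hold for every $(d,K)$-subcritical metric space $X$.
\begin{enumerate}[(i)]
\item If $X$ is infinite, then there is an $L$-Lipschitz bijection $X\to\Z^d$.
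\item If $|X|=n^d$, then there is an $L$-Lipschitz bijection $X\to[n]^d$.
\end{enumerate}
\end{thm}

The space $X$ need not be doubling or connected, and it need not lie in a Euclidean space. Our second theorem shows that a power of the logarithm is needed, even for subsets of $\Z^d$, and even if we ask for far less than surjectivity.

\begin{thm}\label{thm:sharp}
Let $d\geq2$. There exist $\beta,K>0$ and an infinite set $X\subset\Z^d$, with $|X\cap B(x,r)|\leq Kr^d/(\log r)^\beta$ for all $x\in X$ and $r\geq2$, such that the image of every Lipschitz injection $X\to\Z^d$ has upper density zero. In particular, $X$ admits no Lipschitz bijection onto any Delone set in $\R^d$.
\end{thm}

We do not determine the critical power of the logarithm. Delone sets in $\R^d$ themselves have growth of order exactly $r^d$, so neither theorem decides their case.

The earlier results closest to Theorem~\ref{thm:main} concern injections of graphs. Let $\Z^D_\infty$ be the graph on $\Z^D$ joining points at $\ell_\infty$-distance $1$. Levin, together with Linial, London and Rabinovich \cite{LLR}, conjectured that a graph whose balls of radius $r\geq 2$ have at most $r^\alpha$ vertices is a subgraph of $\Z^D_\infty$ with $D=O(\alpha)$. Krauthgamer and Lee \cite{KL} showed that the correct order is $\alpha\log\alpha$. Bernshteyn and Yu \cite{BY} obtained coarse embeddings in a dimension linear in the asymptotic growth rate. If edges may be stretched by a bounded factor, Theorem~\ref{thm:main} shows that every dimension $d\geq2$ greater than $\alpha$ suffices.

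\begin{cor}\label{cor:examples}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item If $1\leq k<d$, then every Delone set in $\R^k$ admits a Lipschitz bijection onto $\Z^d$.
\item If $\alpha<d$, then every connected graph whose balls of radius $r\geq1$ have at most $Kr^\alpha$ vertices is a subgraph of the strong product of $\Z^d_\infty$ with a complete graph whose order depends only on $d$, $\alpha$ and $K$.
\item A finitely generated, torsion-free, non-abelian nilpotent group of growth degree $Q$ admits a Lipschitz injection into $\Z^d$ if and only if $d>Q$. In that case it admits a Lipschitz bijection onto $\Z^d$.
\end{enumerate}
\end{cor}

The obstruction at $d=Q$ in (iii) is due to Cohen and Pengitore \cite{CP}. For example, the discrete Heisenberg group has a Lipschitz bijection onto $\Z^5$, but no Lipschitz injection into $\Z^4$.

To prove Theorem~\ref{thm:main} we reverse the pushforward method of \cite{BK1,McM,BD}: we solve a pushforward equation and extract a bijection from the solution.
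\begin{enumerate}[(A)]
\item Attach to each point of $X$ a wide probability density on $\R^d$, in such a way that a Lipschitz map pushes the sum of these densities to Lebesgue measure.
\item Halve the widths, one scale at a time. At each scale, move the centres by a slowly varying function on $X$, chosen so that the sum hardly changes.
\item Remove the accumulated error by a bi-Lipschitz flow, and round to a bijection.
\end{enumerate}
The use of the local lemma at successive scales in (B) is an idea taken from \cite{KL}. In (C) we use Moser's flow \cite{Mos}, compose summably small corrections as in \cite{RY,BK2}, and apply Hall's theorem as in \cite{McM}.

Theorem~\ref{thm:sharp} rests on the existence of finite sets which can be neither compressed nor interleaved.

\begin{thm}\label{thm:packing}
Let $d\geq2$. There exists $C=C(d)$ such that for each $\lambda\geq2$ there is a set $S\subset\Z^d\cap[0,\exp(\lambda^C)]^d$, containing $0$, with the following property. Whenever $(f_i)$ is a family of $\lambda$-Lipschitz injections $S\to\Z^d$ with pairwise disjoint images, the set $\bigcup_if_i(S)$ has upper density at most $1/\lambda$.
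\end{thm}

\begin{cor}\label{cor:feige}
Let $d\geq2$. There exists $c>0$ such that, for all large $n$, some $n^d$-point subset of $\Z^d$ admits no $(\log n)^c$-Lipschitz injection into $[N]^d$ with $N\leq n(\log n)^c$.
\end{cor}

Thus the answer to Feige's question stays negative even when almost all sites of the target may be left empty. Sets encoding a density bounded away from zero, as in \cite{DKK}, cannot show this, since they already lie in a cube of side $O(n)$. There is also a contrast with surjections: G\'asp\'ar \cite{Gas} proved that every set of measure $1$ in $\R^d$ has a $1$-Lipschitz surjection onto a cube of side $c(d)$.

The set $S$ is a discrete Sierpi\'nski carpet with holes of relative size $1/q$. Each generation of holes removes a proportion $q^{-d}$ of the points, whereas a curve in the target can avoid the images of these holes at a relative cost in length of order $q^{-d-1}$. This comparison is due, in the plane and for quasiconformal maps, to Bishop \cite{Bis}. We adapt it to all dimensions and to families of maps which may fold.

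\subsection{Structure of the paper}
Section~\ref{sec:equi} constructs slowly varying functions with equidistributed values on a subcritical space. Section~\ref{sec:main} carries out steps (A)--(C) and proves Theorem~\ref{thm:main}. Section~\ref{sec:packing}, which is independent of these two sections, proves Theorem~\ref{thm:packing}. In Section~\ref{sec:examples} we deduce Theorem~\ref{thm:sharp} and the two corollaries.

\subsection{Notation and preliminaries}
\paragraph{Sets and measures}
We write $|Z|$ for the cardinality of $Z$, $B(x,r)$ for a closed ball, $\|\cdot\|$ for the Euclidean norm of a vector or matrix, $s\wedge t=\min\{s,t\}$ and $t_+=\max\{t,0\}$. Lebesgue measure is $\leb$, the measure with density $\rho$ is $\rho\leb$, and $g\#\mu$ is the pushforward of $\mu$ under $g$. The \emph{upper density} of $Z\subseteq\Z^d$ is
\[
\limsup_{r\to\infty}\ \sup_{y\in\R^d}\frac{|Z\cap B(y,r)|}{\leb(B(y,r))}.
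\]
The dimension $d\geq2$ is fixed. The letters $c$ and $C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $d$ and $K$ in Sections~\ref{sec:equi} and~\ref{sec:main}, and only on $d$ afterwards.

\paragraph{Mappings}
By Kirszbraun's theorem, a Lipschitz map from a subset of $\R^d$ to $\R^d$ extends to $\R^d$ with the same constant. We use Brouwer's theorem in this form: a continuous $\Psi\colon B(0,a)\to\R^d$ with $\|\Psi(w)-w\|\leq a$ for all $w$ has a zero.

\paragraph{Probability}
Throughout, $I=[-1,1]^d$ and $\xi$ is a random vector uniformly distributed in $I$. We need two standard results.

The \emph{local lemma} \cite[Corollary~5.1.2]{AS} concerns finitely many events, each determined by some members of a family of independent random variables. If each event has probability at most $p$ and shares variables with at most $D$ others, and $ep(D+1)\leq1$, then with positive probability none of them occurs.

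\emph{Janson's form of Hoeffding's inequality} \cite[Theorem~2.1]{Jan} concerns random variables $Y_1,\dots,Y_N$ with values in $[-1,1]$. If they can be divided into $\Delta$ classes, each consisting of mutually independent variables, then
\begin{equation}\label{eq:janson}
\mathbb{P}\Big(\Big|\sum_{j}(Y_j-\E Y_j)\Big|>t\Big)\leq2\exp\Big(-\frac{t^2}{2\Delta N}\Big),\qquad t>0.
\end{equation}

\section{Equidistributed Lipschitz functions on subcritical spaces}\label{sec:equi}
The next lemma is the only place where the logarithmic factor is used.

\begin{lemma}\label{lem:equi}
Let $k\in\N$ be sufficiently large in terms of $d$ and $K$, and let $X$ be a finite $(d,K)$-subcritical space. Let $(X_i)$ be a finite family of subsets of $X$, each of cardinality at most $k2^{kd}$, such that each point lies in $X_i$ for at most $k2^{kd}$ indices $i$. For $x\in X_i$ let $\phi_{i,x}\colon I\to[-1,1]$ be a Borel function. Then there exists $u\colon X\to I$ with $\Lip(u)\leq k^{-2}2^{-k}$ and
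\begin{equation}\label{eq:test}
\Big|\sum_{x\in X_i}\big(\phi_{i,x}(u(x))-\E\phi_{i,x}(\xi)\big)\Big|\leq k^{-2}2^{kd}\qquad\text{for every $i$.}
\end{equation}
\end{lemma}
\begin{proof}
Put $\ell=k^32^k$, $R=dk\ell$ and $\tau=e^{-dk}$. Let $\Delta$ be the largest cardinality of a ball of radius $2R$ in $X$. Subcriticality gives $\Delta\leq Ck^{-4d}2^{kd}$. For $x\in X$ define $w(x)\in\R^X$ by
\[
w_z(x)=\big(e^{-\dist(x,z)/\ell}-\tau\big)_+,\qquad z\in X.
\]
Then $w_z(x)=0$ for $z\notin B(x,R)$, and $\|w(x)\|\geq w_x(x)\geq\frac12$. If $\dist(x,z)\leq\dist(x',z)$, then
\[
0\leq w_z(x)-w_z(x')\leq(w_z(x)+\tau)\dist(x,x')/\ell.
\]
At most $2\Delta$ coordinates of $w(x)-w(x')$ are non-zero, and $\tau\sqrt{2\Delta}\leq\frac12$. Hence
\[
\|w(x)-w(x')\|\leq3\max\{\|w(x)\|,\|w(x')\|\}\dist(x,x')/\ell,
\]
and the unit vectors $v(x)=w(x)/\|w(x)\|$ satisfy $\|v(x)-v(x')\|\leq6\dist(x,x')/\ell$.

Let $(g_z)_{z\in X}$ be independent standard Gaussian vectors in $\R^d$ and set $G(x)=\sum_zv_z(x)g_z$. Each $G(x)$ is a standard Gaussian vector. Obtain $u(x)$ from $G(x)$ by applying the $1$-Lipschitz function $2\Phi-1$ to each coordinate, where $\Phi$ is the standard normal distribution function. Then $u(x)$ is uniformly distributed in $I$ and depends only on the $g_z$ with $z\in B(x,R)$.

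We consider two kinds of bad event. For each pair with $0<\dist(x,x')\leq\ell$, there is the event
\[
\|G(x)-G(x')\|>k\dist(x,x')/\ell.
\]
Its probability is at most $\mathbb{P}(\|g_x\|>k/6)\leq Ce^{-ck^2}$. For each $i$, there is the event that \eqref{eq:test} fails. Greedy colouring divides $X$ into $\Delta$ classes within which all distances exceed $2R$. So by \eqref{eq:janson} this event has probability at most
\[
2\exp\Big(-\frac{k^{-4}2^{2kd}}{2\Delta k2^{kd}}\Big)\leq2\exp(-ck^{4d-5})\leq2e^{-ck^2}.
\]
Each bad event depends on at most $e^{Ck}$ of the $g_z$, and each $g_z$ is involved in at most $e^{Ck}$ bad events. By the local lemma, for large $k$ there is an outcome in which no bad event occurs. For this outcome \eqref{eq:test} holds, and $\|u(x)-u(x')\|\leq k\dist(x,x')/\ell$ when $\dist(x,x')\leq\ell$. The same inequality holds for all other pairs, because $\diam I\leq k$.
\end{proof}

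For infinite $X$ we also need a function which plays the role of the distance to the origin in $\Z^d$.

\begin{lemma}\label{lem:height}
There exists $A_0=A_0(d,K)\geq1$ such that every infinite $(d,K)$-subcritical space $X$ carries a $1$-Lipschitz function $A\colon X\to[A_0,\infty)$ with
\[
ct^d\leq|\{A\leq t\}|\leq Ct^d\qquad\text{for all $t\geq A_0$.}
\]
\end{lemma}
\begin{proof}
Fix $o\in X$ and put $N(s)=|B(o,s)|$. Define
\[
g(r)=\max_{s\geq r}\big(N(s)^{1/d}-(s-r)\big),\qquad H(x)=g(\dist(o,x)).
\]
The maximum exists because $N$ is upper semicontinuous and $N(s)^{1/d}=o(s)$. As $g(r)$ is the supremum over all $s\geq0$ of $N(s)^{1/d}-(s-r)_+$, the function $g$ is non-decreasing and $1$-Lipschitz. Since $g\geq N^{1/d}$, we have $|\{H\leq t\}|\leq t^d$ for every $t>0$. If the maximum defining $g(r)$ is attained at $s$, then $g(s)=N(s)^{1/d}$, and so $|\{H\leq t\}|=t^d$ for $t=g(s)$. These values of $t$ are unbounded, because $X$ is infinite. Hence the set
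\[
\mathcal J=\big\{j\in\N: |\{H\leq2^j\}|\geq2^{(j-1)d}\big\}
\]
is infinite.

We now fill the gaps in $\mathcal J$. Let $j_0$ be a large constant. For $j\geq j_0$ we construct $Z_j\subset X$ such that, with $Z_j^+=\{x:\dist(x,Z_j)\leq2^j\}$,
\begin{equation}\label{eq:zj}
z_j:=2^{-jd}|Z_j|\geq2^{-d-1},\qquad z_j^+:=2^{-jd}|Z_j^+|\leq2^{d+1}.
\end{equation}
For $j\in\mathcal J$ take $Z_j=\{H\leq2^j\}$, so that $z_j\geq2^{-d}$ and $z_j^+\leq2^d$. The other sets are defined by descending from the next element of $\mathcal J$. Given $Z_k$ with $k=j+1$, apply Lemma~\ref{lem:equi} to the space $Z_k^+$ with two subsets: $Z_k$ with the indicator function of $[0,1]^d$, and $Z_k^+$ with that of $[-k^{-2},1]^d$. Put $Z_j=\{x\in Z_k:u(x)\in[0,1]^d\}$. The Lipschitz bound gives $u(Z_j^+)\subseteq[-k^{-2},1]^d$. Therefore
\[
z_j\geq z_k-2^dk^{-2},\qquad z_j^+\leq(1+k^{-2})^dz_k^++2^dk^{-2}.
\]
Since $\sum k^{-2}<\infty$, the bounds \eqref{eq:zj} persist throughout the descent if $j_0$ is large enough.

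Set $A_0=2^{j_0}$ and $A(x)=\min_{j\geq j_0}(2^j+\dist(x,Z_j))$. This function is $1$-Lipschitz. For $j_0\leq i\leq j$ we have $Z_i\subseteq Z_j$ if $[i,j)$ misses $\mathcal J$, and $Z_i\subseteq\{H\leq2^j\}$ otherwise. Thus
\[
Z_j\subseteq\{A\leq2^j\}\subseteq Z_j^+\cup\{H\leq2^{j+1}\},
\]
and the lemma follows from \eqref{eq:zj}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We first describe the densities of step (A). For $t>0$ and $k\in\Z$ put
\[
a_k(t)=2^k\wedge(t-2^k)_+.
\]
Each $a_k$ is non-decreasing, and $\sum_{j<k}a_j(t)=t\wedge2^k$. In particular $\sum_ja_j(t)=t$. Let $\kappa_t$ be the density of $\sum_{j\in\Z}a_j(t)\xi_j$, where the $\xi_j$ are independent copies of $\xi$. It is supported in $tI$, and
\begin{equation}\label{eq:martingale}
\kappa_{t\wedge2^{k+1}}(y)=\E\,\kappa_{2^k}\big(y-a_k(t)\xi\big)\qquad\text{whenever $t>2^k$.}
\end{equation}
The function $\kappa_1$ is a convolution of infinitely many uniform densities on cubes, so it is smooth, and it is positive on the interior of $I$. For $1\leq t\leq2$ the function $\kappa_t$ is the average of the translates of $\kappa_1$ over $(t-1)I$, and in general $\kappa_{2t}(y)=2^{-d}\kappa_t(y/2)$. By compactness, for $0<\varepsilon<1$,
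\begin{equation}\label{eq:kappa}
\|D^j\kappa_t\|\leq Ct^{-d-j}\quad(j=0,1,2),\qquad\kappa_t\geq c(\varepsilon)t^{-d}\quad\text{on }(1-\varepsilon)tI.
\end{equation}

Suppose we are given widths $A\colon X\to[1,\infty)$, centres $b\colon X\to\R^d$, and maps $u_k\colon X\to I$ for $k\geq k_0$. We write
\begin{align*}
Q(x)&=b(x)+A(x)I,&\rho_\infty(y)&=\sum_{x\in X}\kappa_{A(x)}(y-b(x)),\\
F_k(x)&=b(x)+\sum_{j\geq k}a_j(A(x))u_j(x),&\rho_k(y)&=\sum_{x\in X}\kappa_{A(x)\wedge2^k}(y-F_k(x)).
\end{align*}
The term of $\rho_k$ indexed by $x$ is supported in $Q(x)$, and it equals the corresponding term of $\rho_\infty$ when $A(x)\leq2^k$. Integrating $\rho_k$ over $y+2^{k+1}I$ gives
\begin{equation}\label{eq:count}
|\{x:F_k(x)\in y+2^kI\}|\leq2^{(k+2)d}\sup\rho_k,\qquad y\in\R^d.
\end{equation}
The following lemma is step (B).

\begin{lemma}\label{lem:refine}
Let $X$ be $(d,K)$-subcritical and $M\geq1$. Suppose that $A$ and $b$ are $M$-Lipschitz, that each bounded set meets $Q(x)$ for only finitely many $x$, and that $\rho_\infty\leq M$. If $k_0$ is sufficiently large in terms of $d$, $K$ and $M$, then there exist maps $u_k\colon X\to I$ and smooth vector fields $V_k$ on $\R^d$, for $k\geq k_0$, such that
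\begin{enumerate}[(i)]
\item $\Lip(F_k)\leq C$ and $\rho_k\leq2M$;
\item $\dv V_k=\rho_{k+1}-\rho_k$, and $V_k$ vanishes outside the union of the cubes $Q(x)$ with $A(x)>2^k$;
\item $2^{-k}\|V_k\|+\|DV_k\|\leq Ck^{-2}$ everywhere.
\end{enumerate}
Here $C$ depends only on $d$ and $M$.
\end{lemma}
\begin{proof}
Suppose first that $X$ is finite. When $2^k\geq\max A$ we take $u_k=0$ and $V_k=0$, and then $\rho_k=\rho_\infty$. We continue by downward induction. Assume that $u_j$ and $V_j$ have been chosen for $j>k$, with $\rho_{k+1}\leq2M$.

Call $x$ \emph{active} if $A(x)>2^k$. For active $x$ and $\zeta\in I$, write $a=a_k(A(x))$ and
\[
W_x(y,\zeta)=a\zeta\int_0^1\kappa_{2^k}\big(y-F_{k+1}(x)-sa\zeta\big)\,ds.
\]
As a function of $y$, this is supported in $Q(x)\cap(F_{k+1}(x)+2^{k+1}I)$. It satisfies
\begin{gather}
\dv_yW_x(y,\zeta)=\kappa_{2^k}(y-F_{k+1}(x))-\kappa_{2^k}(y-F_{k+1}(x)-a\zeta),\label{eq:divW}\\
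\|D_y^jW_x(y,\zeta)\|\leq C2^{k(1-d-j)},\qquad j=0,1,2.\label{eq:boundW}
\end{gather}
For any choice of $u_k$, define
\[
V_k(y)=\sum_{x\text{ active}}\big(W_x(y,u_k(x))-\E W_x(y,\xi)\big).
\]
Then (ii) follows from \eqref{eq:martingale} and \eqref{eq:divW}.

Let $X_y$ be the set of active $x$ with $F_{k+1}(x)\in y+2^{k+1}I$. By \eqref{eq:count} we have $|X_y|\leq C2^{kd}$. Also, each $x$ lies in $X_y$ for at most $C2^{kd}$ points $y\in\Z^d$. Apply Lemma~\ref{lem:equi} to the non-empty sets $X_y$ with $y\in\Z^d$, each taken $d+d^2$ times. As test functions use the entries of
\[
c2^{k(d-1)}W_x(y,\cdot)\qquad\text{and}\qquad c2^{kd}D_yW_x(y,\cdot),
\]
which are bounded by $1$ by \eqref{eq:boundW}. This yields $u_k$ with $\Lip(u_k)\leq k^{-2}2^{-k}$ for which (iii) holds on $\Z^d$. By \eqref{eq:count} and \eqref{eq:boundW}, both $2^{-k}V_k$ and $DV_k$ are $C2^{-k}$-Lipschitz. So (iii) holds on all of $\R^d$. In particular,
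\[
\rho_k\leq M+C\sum_{j\geq k_0}j^{-2}\leq2M,
\]
which completes the induction. By monotonicity, $\sum_j|a_j(t)-a_j(t')|=|t-t'|$. Hence
\[
\Lip(F_k)\leq\Lip(b)+\sqrt d\,\Lip(A)+\sum_{j\geq k}2^j\Lip(u_j)\leq C.
\]

If $X$ is infinite, it is countable. Apply the finite case to an increasing sequence of finite subsets exhausting $X$, and pass to a subsequence along which every $u_k(x)$ converges. On a bounded set, $\rho_k$, $V_k$ and $DV_k$ are given by finite sums depending continuously on finitely many of the vectors $u_j(x)$. Thus (i)--(iii) pass to the limit.
\end{proof}

The rounding in step (C) is standard; compare \cite{McM,Dym}.

\begin{lemma}\label{lem:hall}
Let $(Z,\Omega)$ be $(\Z^d,\R^d)$ or $([n]^d,[0,n]^d)$. Let $X$ be a countable metric space whose distinct points are at distance at least $1$, and let $G\colon X\to\R^d$ be $M$-Lipschitz. Suppose that $\leb|_\Omega=\sum_{x\in X}\mu_x$, where $\mu_x$ is a probability measure supported in $B(G(x),M)$. Then there is a $(3M+2\sqrt d)$-Lipschitz bijection $X\to Z$.
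\end{lemma}
\begin{proof}
The matrix with entries $\mu_x(z-[0,1)^d)$, for $x\in X$ and $z\in Z$, has all row and column sums equal to $1$. Each row has finitely many non-zero entries. So does each column, since comparing measures shows that $G$ maps only finitely many points into any bounded set. The non-zero entries therefore form a locally finite bipartite graph satisfying Hall's condition on both sides. Such a graph has a perfect matching $f\colon X\to Z$. We have $\|f-G\|\leq M+\sqrt d$, and the Lipschitz bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we choose $A$ and $b$, together with a discrete group $\Gamma$ of isometries of $\R^d$ with fundamental domain $O$. For a function $\rho$ and a vector field $V$ write
\[
\bar\rho=\sum_{\gamma\in\Gamma}\rho\circ\gamma^{-1},\qquad\bar V=\sum_{\gamma\in\Gamma}(D\gamma)\,V\circ\gamma^{-1}.
\]
Let $\Omega=[0,n]^d$ in the finite case and $\Omega=\R^d$ in the infinite case. We will arrange the following.
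\begin{enumerate}[(a)]
\item The maps $A$ and $b$ are $C$-Lipschitz, and each bounded set meets $Q(x)$ for only finitely many $x$. For each $y$, at most $C$ elements $\gamma\in\Gamma$ satisfy $\gamma y\in\bigcup_xQ(x)$.
\item $c\leq\bar\rho_\infty\leq C$.
\item If a $\Gamma$-orbit meets both $Q(x)$ and $Q(x')$, then $A(x')\geq cA(x)$.
\item There is a $\Gamma$-invariant, $C$-Lipschitz map $\Pi\colon\R^d\to\R^d$ with $\Pi\#(\bar\rho_\infty\leb|_O)=\leb|_\Omega$.
\end{enumerate}

\paragraph{The finite case}
Choose $J$ with $n\leq2^J<2n$. Take $A=2^J$ and $b=0$, let $\Gamma$ consist of the translations by $2^J\Z^d$, and let $O=[0,2^J)^d$. One convolution factor of $\kappa_{2^J}$ is the uniform density on a cube of side $2^J$. Hence $\bar\rho_\infty$ is the constant $(n/2^J)^d$. Properties (a)--(c) follow. For (d), use the folding map $\Pi(y)_i=2n\dist(2^{-J}y_i,\Z)$.

\paragraph{The infinite case}
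Take $A$ from Lemma~\ref{lem:height}. There is a constant $\Lambda>1$ such that $|\{t<A\leq\Lambda t\}|\geq t^d$ for all $t\geq A_0$. Put
\[
\varepsilon=\frac1{4\sqrt d\,\Lambda},\qquad b(x)=\big((1+\varepsilon)A(x)-A_0\big)e_1.
\]
Choose an orthonormal basis whose sum is $\sqrt d\,e_1$. Let $\Gamma$ be the group of the $2^d$ sign changes in this basis, and let $O$ be the positive orthant of this basis. Then the first standard coordinate satisfies $y_1\geq\|y\|/\sqrt d$ on $O$.

If $y\in Q(x)$, then $y_1+A_0\geq\varepsilon A(x)$ and $\|y\|\leq CA(x)$. Therefore
\begin{equation}\label{eq:whitney}
c(1+\|y\|)\leq A(x)\leq C(1+\|y\|)\qquad\text{whenever $y\in Q(x)$.}
\end{equation}
This gives (a) and (c). With Lemma~\ref{lem:height} and \eqref{eq:kappa}, it also gives
\begin{equation}\label{eq:gradinf}
\bar\rho_\infty(y)\leq C,\qquad\|\nabla\bar\rho_\infty(y)\|\leq C/(1+\|y\|).
\end{equation}
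For the lower bound in (b), let $y\in O$ and $t=2(\|y\|+A_0)$. Consider any $x$ with $t<A(x)\leq\Lambda t$. The point $y'=y+A_0e_1$ satisfies $\|y'\|\leq A(x)/2$ and $y_1'\geq t/(2\sqrt d)\geq2\varepsilon A(x)$. Consequently
\[
y-b(x)=y'-(1+\varepsilon)A(x)e_1\in(1-\varepsilon)A(x)I.
\]
There are at least $t^d$ such points $x$, so \eqref{eq:kappa} gives $\rho_\infty(y)\geq c$.

For (d), define
\[
P(y)=\Big(d\int_0^1\bar\rho_\infty(sy)s^{d-1}\,ds\Big)^{1/d}y.
\]
By (b) and \eqref{eq:gradinf}, the scalar factor lies between $c$ and $C$ and has gradient at most $C/\|y\|$. So $P$ is $C$-Lipschitz. On each ray from the origin it pushes $\bar\rho_\infty r^{d-1}dr$ to $r^{d-1}dr$. Hence it pushes $\bar\rho_\infty\leb|_O$ to $\leb|_O$.

In planar polar coordinates, $(r,\theta)\mapsto(r/2,4\theta)$ takes a quadrant onto the plane, and $(r,\theta)\mapsto(r/\sqrt2,2\theta)$ takes a half-plane onto the plane. Both maps are Lipschitz and preserve area. Apply the first to the first two coordinates of $O$. Then apply the second to coordinates $i-1$ and $i$, for $i=3,\dots,d$ in turn. The result is a Lipschitz map $\Xi\colon O\to\R^d$ pushing $\leb|_O$ to $\leb$. Let $\Pi$ be the $\Gamma$-invariant extension of $\Xi\circ P|_O$.

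\paragraph{Removing the error}
We now treat both cases together. Apply Lemma~\ref{lem:refine}. On each bounded set $\rho_k=\rho_\infty$ for large $k$, so $|\bar\rho_k-\bar\rho_\infty|\leq C\sum_{j\geq k}j^{-2}$. We may therefore fix $k_0=k_0(d,K)$ so that $c\leq\bar\rho_k\leq C$ for all $k\geq k_0$.

If $\bar V_k(y)\neq0$, then by (c) every cube $Q(x)$ meeting the orbit of $y$ has $A(x)\geq c2^k$. From \eqref{eq:kappa} and \eqref{eq:count} we obtain
\begin{equation}\label{eq:gradk}
\|\nabla\bar\rho_k(y)\|+\|\nabla\bar\rho_{k+1}(y)\|\leq C2^{-k}\qquad\text{whenever $\bar V_k(y)\neq0$.}
\end{equation}
For $s\in[0,1]$ put $\sigma_s=(1-s)\bar\rho_k+s\bar\rho_{k+1}$ and $v_s=-\bar V_k/\sigma_s$. The field $v_s$ is smooth and bounded, and it satisfies the continuity equation
\[
\partial_s\sigma_s+\dv(\sigma_sv_s)=0.
\]
By Lemma~\ref{lem:refine}(iii) and \eqref{eq:gradk}, we have $\|Dv_s\|\leq Ck^{-2}$. The time-one map $T_k$ of its flow is therefore a diffeomorphism commuting with $\Gamma$, with
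\[
T_k\#(\bar\rho_k\leb)=\bar\rho_{k+1}\leb,\qquad\Lip(T_k),\,\Lip(T_k^{-1})\leq e^{Ck^{-2}}.
\]

The compositions $T_k\circ\dots\circ T_{k_0}$ are uniformly bi-Lipschitz, and on each ball they are eventually independent of $k$. Indeed, in the finite case $T_k$ is the identity for $k\geq J$. In the infinite case each $T_k$ fixes $0$, because $-\mathrm{id}\in\Gamma$, and by \eqref{eq:whitney} it is the identity on $B(0,c2^k)$ for large $k$. The limit $T$ is thus $C$-bi-Lipschitz, commutes with $\Gamma$, and pushes $\bar\rho_{k_0}\leb$ to $\bar\rho_\infty\leb$.

Write $T\#(\rho_{k_0}\leb)=\rho\leb$. Then $\bar\rho=\bar\rho_\infty$, and the $\Gamma$-invariance of $\Pi$ gives
\[
(\Pi\circ T)\#(\rho_{k_0}\leb)=\Pi\#(\bar\rho\leb|_O)=\leb|_\Omega.
\]
The measure $\rho_{k_0}\leb$ is a sum of probability measures supported in the cubes $F_{k_0}(x)+2^{k_0}I$. So Lemma~\ref{lem:hall} applies to $G=\Pi\circ T\circ F_{k_0}$, with $M$ depending only on $d$ and $K$. This gives the required bijection.
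\end{proof}

\section{Proof of Theorem \ref{thm:packing}}\label{sec:packing}
A set which works for one value of $\lambda$ has the required property for all smaller values. Adjusting $C$, we may therefore assume that $\lambda$ is large in terms of $d$. Put
\[
m=\lambda^d,\qquad D=m^{d+2},\qquad q=\lceil D^{d+3}\rceil.
\]
Let $J$ be the least integer for which $\delta:=(1-q^{-d})^J\leq m^{-d-1}$, and let $R=q^{J+2q^{d+3}}$. Then
\[
m/\delta\leq2D,\qquad J\leq q^d\log D,\qquad\log R\leq\lambda^C.
\]

A \emph{$k$-cell} is a cube $p+[0,q^k)^d\subseteq[0,R)^d$ with $p\in q^k\Z^d$. For $1\leq k\leq J$, its \emph{hole} is the $(k-1)$-cell with corner $p+q^{k-1}(1,\dots,1)$. Let $E$ be what remains of $[0,R)^d$ after all holes are removed, and set
\[
S=E\cap\Z^d.
\]
Then $0\in S$, $E=S+[0,1)^d$ and $|S|=\delta R^d$. Every $J$-cell meets $E$. For $k\leq J$, a $k$-cell which meets $E$ contains at least $\delta q^{kd}$ points of $S$. Each point of $[0,R)^d\setminus E$ lies in the hole of a cell which meets $E$, as we see by taking the largest hole containing it.

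Fix a family $(f_i)$ as in the theorem, and extend each $\lambda^{-1}f_i$ to a $1$-Lipschitz map $g_i\colon\R^d\to\R^d$. The points $g_i(x)$ with $x\in S$ are distinct elements of $\lambda^{-1}\Z^d$. So
\begin{equation}\label{eq:points}
|\{(i,x):x\in S,\ g_i(x)\in B(y,s)\}|\leq Cms^d,\qquad y\in\R^d,\ s\geq1.
\end{equation}
It follows that, for $k\leq J$ and $s\geq q^k$,
\begin{equation}\label{eq:cells}
|\{(i,P):P\text{ is a $k$-cell meeting }E,\ g_i(P)\cap B(y,s)\neq\varnothing\}|\leq CD(s/q^k)^d.
\end{equation}
Call $y\in\R^d$ \emph{clear} if $g_i^{-1}(y)\cap[0,R)^d\subseteq E$ for every $i$. We first find short curves of clear points.

\begin{lemma}\label{lem:curve}
Let $\gamma_0$ be an affinely parametrised segment of length at least $q^J$. Then there is a polygonal curve $\gamma$ on the same parameter interval which consists of clear points, is at most twice as long as $\gamma_0$, and satisfies $\|\gamma-\gamma_0\|\leq4q^J$ everywhere.
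\end{lemma}
\begin{proof}
We modify the curve for $k=J,J-1,\dots,1$ in turn. Before step $k$ its edges have length at least $r=q^k$. Subdivide them so that their lengths lie in $[r,2r]$.

Let $Y_k$ consist of the points $g_i(p)$, where $i$ is arbitrary and $p$ is the corner of the hole of a $k$-cell meeting $E$. By \eqref{eq:cells}, a ball of radius $4r$ contains at most $CD$ points of $Y_k$. Put $h=(\sqrt d+5)q^{k-1}$ and $T=C_1Dh$, where $C_1=C_1(d)$ is a large constant. Since $\lambda$ is large, $T\leq r/4$.

Call an edge \emph{threatened} if it comes within $2T$ of $Y_k$. If we translate the curve by a uniformly random vector in $B(0,r)$, each edge is threatened with probability at most $CD(T/r)^{d-1}$. Fix a translation after which the proportion of threatened edges is at most this number.

To each vertex $z$ of a threatened edge assign a vector $u_z$, chosen independently and uniformly in $B(0,T)$. Put $u_z=0$ at the other vertices. Consider the two polygonal curves with vertices $z+u_z$ and with vertices $z-u_z$. On both, the unthreatened edges stay at distance greater than $h$ from $Y_k$.

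Fix a threatened edge, parametrised by $[0,1]$, one of the two signs, and a point $y\in Y_k$. The displaced edge can come within $h$ of $y$ only at parameters in a fixed interval of length at most $4T/r$. Take a net of spacing $h/r$ in this interval, with at most $CT/h$ elements. If the displaced edge comes within $h$ of $y$, then it is within $4h$ of $y$ at a parameter of the net. At any one parameter this has probability at most $(8h/T)^d$, since one endpoint has weight at least $\frac12$ there. Only $CD$ points of $Y_k$ are within reach. So the probability that, for some sign, the displaced edge comes within $h$ of $Y_k$ is at most
\[
CD(h/T)^{d-1}\leq C/C_1\leq\tfrac1{12}.
\]
Each such event shares variables with at most two others. By the local lemma, we can choose the $u_z$ so that both curves stay at distance greater than $h$ from $Y_k$.

Keep the shorter of the two curves. For vectors $e\neq0$ and $v$ we have
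\[
\tfrac12(\|e+v\|+\|e-v\|)\leq\|e\|+\frac{\|v\|^2}{2\|e\|}.
\]
Only the threatened edges and their neighbours have changed. So step $k$ multiplies the length by at most
\[
1+CD(T/r)^{d+1}\leq1+CD^{d+2}q^{-d-1}.
\]
It moves each point by at most $2q^k$, and it leaves edges of length at least $r/2\geq q^{k-1}$.

After all $J$ steps, the length has been multiplied by at most
\[
\exp(CJD^{d+2}q^{-d-1})\leq\exp(CD^{-1}\log D)\leq2,
\]
and each point has moved by at most $4q^J$. The steps after step $k$ move each point by at most $4q^{k-1}$. Hence the final curve is at distance greater than $\sqrt d\,q^{k-1}$ from $Y_k$, for every $k$. It therefore misses the image, under every $g_i$, of the hole of every cell meeting $E$.
\end{proof}

Next we use a standard quantitative differentiation argument on the scales above $q^J$, where there are no holes. Let $P$ be a cell with centre $x_P$ and side $t\geq q^{J+2}$. We call $P$ \emph{good for $g_i$} if there is a linear map $M$, of operator norm at most $1$, such that
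\begin{equation}\label{eq:affine}
\|g_i(x_P+w)-g_i(x_P)-Mw\|\leq C_2t/q\qquad\text{for all $w\in B(0,t/4)$.}
\end{equation}
The constant $C_2=C_2(d)$ is supplied by the next proof.

\begin{lemma}\label{lem:good}
For each $i$ there exists $k$ such that at least half of the $k$-cells are good for $g_i$.
\end{lemma}
\begin{proof}
Let $M_k$ be the function on $[0,R)^d$ whose value on each $k$-cell is the average of $Dg_i$ over that cell. The differences $M_{k-2}-M_k$, for $k=J+2,J+4,\dots,J+2q^{d+3}$, are orthogonal in $L^2$, and $\|Dg_i\|^2\leq d$. So for one of these $k$ the average of $\|M_{k-2}-M_k\|^2$ is at most $dq^{-d-3}$. By Markov's inequality, its average is at most $q^{-d-2}$ on at least half of the $k$-cells.

Let $P$ be such a cell, let $t=q^k$, and let $M$ be the value of $M_k$ on $P$. Let $\varphi$ be a standard mollifier supported in $B(0,t/q)$. On $B(x_P,t/4)$, the Cauchy--Schwarz inequality gives
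\[
\|(M_{k-2}-M)*\varphi\|\leq C(q/t)^{d/2}(t^dq^{-d-2})^{1/2}=C/q.
\]
Also $\|(Dg_i-M_{k-2})*\varphi\|\leq C/q$ there, since $Dg_i-M_{k-2}$ is bounded and has mean zero on each cell of side $t/q^2$. Thus $\|D(g_i*\varphi)-M\|\leq C/q$ on $B(x_P,t/4)$. As $\|g_i*\varphi-g_i\|\leq t/q$, we obtain \eqref{eq:affine}.
\end{proof}

Counting alone allows a good cell to be compressed by a factor of order $D$, which depends on the density $\delta$. The clear curves improve this to a factor of order $m$, which does not.

\begin{lemma}\label{lem:ball}
If $P$ is good for $g_i$ and has side $t$, then $g_i(P)\supseteq B(g_i(x_P),2c_1t/m)$, where $c_1=c_1(d)>0$.
\end{lemma}
\begin{proof}
Let $\sigma\leq1$ be the least singular value of the map $M$ in \eqref{eq:affine}. Choose a unit vector $v$ with $\|Mv\|=\sigma$, and put $s=(\sigma+1/q)t\geq q^J$. By \eqref{eq:affine}, the $s/16$-neighbourhood of the segment $x_P+[-t/8,t/8]v$ is mapped by $g_i$ into a ball of radius $Cs$. Comparing its volume with \eqref{eq:cells} for $k=J$ gives $ts^{d-1}\leq CDs^d$. Hence $\sigma\geq c/D$. In particular, $M^{-1}$ maps any vector of length at most $Ct/q$ to one of length at most $CDt/q\leq t/8$.

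The segment $\gamma_0(\tau)=g_i(x_P)+\tau Mv$, $|\tau|\leq t/4$, has length $\sigma t/2\geq q^J$. Let $\gamma$ be the curve given by Lemma~\ref{lem:curve}. Fix $\tau$ with $|\tau|\leq t/8$. Writing $w\in B(0,t/8)$ as $w=w'+w_0v$ with $w'\perp v$, define
\[
\Psi(w)=M^{-1}\big(g_i(x_P+\tau v+w')-\gamma(\tau-w_0)\big).
\]
The expression in brackets differs from $Mw$ by at most $C_2t/q+4q^J\leq Ct/q$. So $\|\Psi(w)-w\|\leq t/8$, and $\Psi$ has a zero. This provides a point $x_\tau\in P$ with $\langle x_\tau-x_P,v\rangle=\tau$ whose image lies on $\gamma$. Since the points of $\gamma$ are clear, $x_\tau\in E$.

Let $\tau$ run through a maximal $3\sqrt d$-separated subset of $[-t/8,t/8]$, and round the coordinates of each $x_\tau$ down. We obtain at least $ct$ distinct points of $S$ whose images under $g_i$ lie within $\sqrt d$ of $\gamma$. This neighbourhood of $\gamma$ is covered by $C\sigma t$ unit balls. By \eqref{eq:points} we get $ct\leq Cm\sigma t$, that is, $\sigma\geq c/m$.

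Finally, let $y\in B(g_i(x_P),\sigma t/8)$. On $B(0,t/4)$ the map $w\mapsto M^{-1}(g_i(x_P+w)-y)$ differs from the identity by at most $t/4$. So it has a zero, and $y\in g_i(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
For each $i$ fix $k$ as in Lemma~\ref{lem:good}, and put $t_i=q^k$. To each $k$-cell $P$ which is good for $g_i$ associate the ball
\[
B_{i,P}=B(g_i(x_P),c_1t_i/m).
\]
For each $i$, the measures of these balls add up to at least $cR^d/m^d$.

We claim that no point $y$ lies in $B_{i,P}$ for more than $Cm$ pairs $(i,P)$. By Lemma~\ref{lem:curve} there is a clear point $y'$ within $4q^J$ of $y$, and $4q^J\leq c_1t_i/m$ for every $i$. If $y\in B_{i,P}$, then Lemma~\ref{lem:ball} gives $y'\in g_i(P)$, and hence $y'\in g_i(P\cap E)$. So some $x\in P\cap S$ has $g_i(x)\in B(y',\sqrt d)$. Distinct pairs $(i,P)$ give distinct pairs $(i,x)$, and the claim follows from \eqref{eq:points}.

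Now let $r\geq\lambda R$, and suppose that $N$ of the sets $f_i(S)$ meet a given ball of radius $r$. The balls $B_{i,P}$ belonging to these indices all lie in one ball of radius $Cr/\lambda$. By the claim,
\[
NcR^d/m^d\leq Cm(r/\lambda)^d=Cr^d.
\]
The given ball therefore contains at most $N\delta R^d\leq C\delta m^dr^d\leq Cr^d/m$ points of $\bigcup_if_i(S)$. So the upper density is at most $C\lambda^{-d}$, which is at most $1/\lambda$ for large $\lambda$.
\end{proof}

\section{Spaces with and without Lipschitz bijections onto $\Z^d$}\label{sec:examples}
We obtain the set in Theorem~\ref{thm:sharp} by nesting the carpets of Section~\ref{sec:packing}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $X_0=\{0\}$ and $\ell_1=2$. Given $X_{j-1}$ and $\ell_j$, let $S_j$ be the set from Theorem~\ref{thm:packing} for $\lambda=\ell_j^2$, and define
\[
X_j=X_{j-1}+\ell_jS_j,\qquad\ell_{j+1}=\lceil4\diam X_j\rceil+|X_j|.
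\]
The sets $X_j$ increase, and $4\ell_j\leq\ell_{j+1}\leq\exp(\ell_j^C)$. Let $X=\bigcup_jX_j$. Its points are the finite sums $\sum\ell_js_j$ with $s_j\in S_j$. Two such sums whose last difference is at index $j$ are at distance at least $\ell_j-\diam X_{j-1}\geq\ell_j/2$. In particular, the representation is unique.

It follows that $X$ is the union of the translates of $X_{j-1}$ by an $\ell_j/2$-separated set. So for $\ell_j\leq r<\ell_{j+1}$,
\[
|X\cap B(x,r)|\leq C|X_{j-1}|(r/\ell_j)^d\leq Cr^d/\ell_j\leq Cr^d/(\log r)^\beta,
\]
where $\beta=\beta(d)>0$.

Let $f\colon X\to\Z^d$ be a Lipschitz injection, and take any $j$ with $\ell_j\geq\Lip(f)$. By uniqueness of the representation, $X$ is a disjoint union of translates $p_i+\ell_jS_j$. The maps $f_i(s)=f(p_i+\ell_js)$ are $\ell_j^2$-Lipschitz injections of $S_j$, and their images partition $f(X)$. By Theorem~\ref{thm:packing}, $f(X)$ has upper density at most $\ell_j^{-2}$. Letting $j\to\infty$ shows that this density is zero.

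Finally, dilating a Delone set in $\R^d$ and rounding gives a Lipschitz injection onto a relatively dense subset of $\Z^d$. Such a subset has positive upper density. So $X$ has no Lipschitz bijection onto a Delone set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:feige}]
Take $S$ from Theorem~\ref{thm:packing} with $\lambda=(\frac12\log n)^{1/C}$, so that $S\subset[0,\sqrt n]^d$. For large $n$ there is an $n^d$-point subset of $\Z^d$ at least half of which is made up of disjoint translates of $S$. Suppose that it has a $\lambda$-Lipschitz injection into $[N]^d$. Translating the image by $N\Z^d$, we obtain pairwise disjoint, injective, $\lambda$-Lipschitz images of $S$ with total density at least $n^d/(2N^d)$. Hence $N\geq n(\lambda/2)^{1/d}$, and any $c<1/(Cd)$ will do.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
After rescaling, a uniformly discrete space whose balls have $O(r^\alpha)$ points, with $\alpha<d$, is $(d,K')$-subcritical for some $K'$. So (i) follows from Theorem~\ref{thm:main}.

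For (ii), Theorem~\ref{thm:main} gives an $L$-Lipschitz injection $f$ of the graph into $\Z^d$, where $L\in\N$ depends only on $d$, $\alpha$ and $K$. If the graph is finite, we first add very distant points to make its cardinality a $d$-th power. The map $x\mapsto\lfloor f(x)/L\rfloor$, with rounding in each coordinate, is at most $L^d$-to-one. It sends adjacent vertices to equal or adjacent vertices of $\Z^d_\infty$, which is the assertion.

For (iii), the balls of the group have cardinality comparable to $r^Q$. If $d>Q$, then Theorem~\ref{thm:main} gives a Lipschitz bijection onto $\Z^d$. If $d<Q$, then counting excludes a Lipschitz injection. For $d=Q$ we use the theorem of Cohen and Pengitore \cite{CP}: there is no Lipschitz injection between finitely generated, torsion-free nilpotent groups with equal growth degrees and non-isomorphic associated Carnot groups. It applies because the Carnot group of a non-abelian, torsion-free nilpotent group is non-abelian.
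\end{proof}

\end{document}
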